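\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remas}[theo]{Remarks}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\Be}{\mathord}{mcy}{"42}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Lbar}{{\overline L}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Gm}{{\mathbf G}_{\mathrm m}}
\newcommand{\PP}{{\mathbf P}}

\title[The Manin obstruction without 1-motives]
{The Manin obstruction for semi-abelian varieties without 1-motives}
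\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harari and Szamuely showed that a torsor under a semi-abelian variety over a
number field has a rational point as soon as it has an adelic point orthogonal
to the locally constant Brauer classes, provided that the abelian quotient has
finite Tate--Shafarevich group. We give a short proof by a single $n$-descent.
The only duality theorems it uses are the classical ones for finite Galois
modules and Tate's local duality for abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem of Harari and
Szamuely \cite{HS} on the Hasse principle for torsors under semi-abelian
varieties.

Let us first fix the terminology. Let $k$ be a number field, $\Omega$ its set of
places and $\kbar$ an algebraic closure. For a smooth geometrically integral
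$k$-variety $X$ put $\Xbar=X\times_k\kbar$ and $X_v=X\times_kk_v$, and write
$\br_1X$ for the group of classes in $\br X=H^2(X,\Gm)$ that vanish on $\Xbar$.
An adelic point $(P_v)$ of $X$ is {\em orthogonal} to $\beta\in\br X$ if
$$
\sum_{v\in\Omega}\inv_v\beta(P_v)=0 \quad\text{in } \Q/\Z .
$$
The sum has finitely many nonzero terms, and by the reciprocity law it depends
only on $\beta$ modulo the image of $\br k$. We shall be concerned with the
classes $\beta\in\br_1X$ whose restriction to $X_v$ comes from $\br k_v$ for
every $v$. Taken modulo the image of $\br k$, they form a group $\Be(X)$.

For a commutative algebraic group $G$ over $k$, the Tate--Shafarevich group
$\Sha(G)$ consists of the classes in $H^1(k,G)$ that vanish over every $k_v$.
Here is the result in question (\cite{HS}, Theorem 1.1).

\begin{theo}[Harari--Szamuely]\label{main}
Let $0\to T\to G\to A\to 0$ be an extension of an abelian variety by a torus
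over a number field $k$, with $\Sha(A)$ finite. Then every $k$-torsor $X$ under
$G$ that has an adelic point orthogonal to $\Be(X)$ has a rational point.
\end{theo}

The cases $G=A$ and $G=T$ go back to Manin \cite{manin} and Sansuc
\cite{sansuc}, and Harari \cite{imrn} had obtained the statement with a much
larger group in place of $\Be(X)$. The proof in \cite{HS} rests on the global
duality theorem for 1-motives of \cite{HS05}. To compare the pairing in that
theorem with the Brauer--Manin pairing, it uses a smooth compactification of
$X$, generalised Albanese varieties, hypercohomology with compact support and
Ext-groups on a big \'etale site.

We need none of these tools, nor the theorems of Manin and Sansuc. We work with
the finite module $G[n]$ and show directly that the class of $X$ is divisible by
$n$ in $\Sha(G)$. This suffices, because $\Sha(G)$ has finite exponent. The
Brauer classes that govern the descent are given by a cochain formula in which
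the Poitou--Tate pairing is already visible, so there is no compatibility of
pairings to be checked. What has to be shown is that these classes lie in
$\Be(X)$, whereas a priori they merely take a constant value on each $X(k_v)$.
The new ingredient is a short proof of this local fact (Proposition
\ref{local}). If $e$ is the degree of a splitting field of $T$, then passing
from $G[n]$ to $G[en]$ removes the contribution of the torus, and only the
abelian variety remains.

The other ideas have well-known sources. The cochain formula is the one in
Tate's definition of the Cassels--Tate pairing (\cite{tate}, \S 3; \cite{adt},
\S I.6). The two successive applications of Poitou--Tate duality in Section
\ref{secproof} follow the classical determination of the kernel of that pairing,
which Morgan and Smith (\cite{MS}, \S 3) have set out for arbitrary finite
modules. The same pattern underlies the descent theory of Colliot-Th\'el\`ene
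and Sansuc (\cite{sko}, \S 6.1), extended to open varieties by Harari and
Skorobogatov \cite{open} with the help of \cite{HS05} and \cite{HS}. Closest to
our argument is the work of Creutz (\cite{creutz}, \S\S 4--5), who in the case
$G=A$ relates $n$-coverings to locally constant classes and uses local duality
to pass from constant values to constant classes. We do not discuss the
Cassels--Tate dual exact sequence for 1-motives, which is the subject of the
second part of \cite{HS}.

\section{Preliminaries on Galois cohomology}

In this section we set up notation and state the classical theorems to be used.
For each field $L\supset k$ we choose an algebraic closure $\Lbar\supset\kbar$
and put $\Gamma_L=\gal(\Lbar|L)$. Continuous inhomogeneous cochains and cocycles
of $\Gamma_L$ are denoted by $C^i(L,-)$ and $Z^i(L,-)$, and cohomology classes
by square brackets. Cochains and classes keep their names when pulled back to a
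larger field. All coefficient groups, including $\Lbar^\times$, are written
additively. For a finite Galois module $F$ we put $F'=\Hom(F,\Gm)$. A {\em
character} is a homomorphism to $\Q/\Z$.

\begin{theo}[Tate]\label{tatelocal}
Let $K=k_v$ be a completion of $k$, possibly archimedean.
\begin{enumerate}
\item For a finite $\Gamma_K$-module $F$, the pairing
$(u,b)\mapsto\inv_v(u\cup b)$ between the finite groups $H^1(K,F)$ and
$H^1(K,F')$ is perfect.
\item For an abelian variety $A$ over $K$, every character of $H^1(K,A)$ is of
the form $\inv_v\circ\,\partial$, where $\partial:H^1(K,A)\to\br K$ is the
boundary map of a commutative extension of $A$ by $\Gm$ defined over $K$.
\end{enumerate}
\end{theo}

See \cite{adt}, Corollary I.2.3 and Theorem I.2.13 for (1), and Theorem I.3.2
and Remark I.3.7 for (2). The extensions in (2) are classified by the $K$-points
of the dual abelian variety.

\begin{theo}[Poitou--Tate]\label{PT}
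One has $H^3(k,\kbar^\times)=0$. Moreover, the following hold for a finite
$\Gamma_k$-module $F$.
\begin{enumerate}
\item Let $c\in Z^2(k,F)$, and for each $v$ let $a_v\in C^1(k_v,F)$ satisfy
$da_v=c$. Suppose that
$$
\sum_{v\in\Omega}\inv_v[a_v\cup b-\epsilon]=0
$$
whenever $b\in Z^1(k,F')$ is a coboundary over every $k_v$ and
$\epsilon\in C^2(k,\kbar^\times)$ satisfies $d\epsilon=c\cup b$. Then $c$ is a
coboundary.
\item Let $\PP^1(F)$ be the restricted product of the groups $H^1(k_v,F)$ with
respect to their unramified subgroups. Every continuous character of $\PP^1(F)$
that vanishes on the image of $H^1(k,F)$ has the form
$(u_v)\mapsto\sum_v\inv_v(u_v\cup[b])$ for some $b\in Z^1(k,F')$.
\end{enumerate}
\end{theo}

The sum in (1) is Tate's definition of the pairing between the locally trivial
classes in $H^2(k,F)$ and in $H^1(k,F')$, and (1) expresses its non-degeneracy.
Statement (2) is exactness at the middle term of the Poitou--Tate sequence for
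$F'$, since $\PP^1(F')$ is the dual of $\PP^1(F)$. See \cite{tate}, Theorem 3.1,
or \cite{adt}, \S I.4, in particular Theorem I.4.10 and Corollary I.4.21.

From now on $G$ is a semi-abelian variety over $k$, with maximal torus $T$ and
projection $p:G\to A$. No finiteness assumption is made until the very end. For
$n\geq1$, multiplication by $n$ on $G$ is a finite \'etale covering, whence an
exact sequence
$$
G(L)\xrightarrow{\ \delta_n\ }H^1(L,G[n])\xrightarrow{\ i_n\ }H^1(L,G)
\xrightarrow{\ n\ }H^1(L,G)
$$
for each field $L\supset k$. Let $e$ be the degree of a finite Galois extension
of $k$ that splits $T$.

\begin{lem}\label{easy}\leavevmode
\begin{enumerate}
\item For every $L\supset k$, the kernel of $p_*:H^1(L,G)\to H^1(L,A)$ is killed
by $e$.
\item For fixed $n$ and almost all $v$, the map $i_n$ kills the unramified
subgroup of $H^1(k_v,G[n])$. Each class in $H^1(k,G)$ vanishes over almost all
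$k_v$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel in (1) is a quotient of $H^1(L,T)$, which is killed by $e$ by
Hilbert's Theorem 90 and restriction-corestriction.

For almost all $v$, the group $G$ extends to a smooth group scheme $\mathcal G$
with connected fibres over the ring of integers $\mathcal O_v$, with
$\mathcal G[n]$ finite \'etale. Unramified classes then come from
$H^1(\mathcal O_v,\mathcal G[n])$, while $H^1(\mathcal O_v,\mathcal G)=0$ by
Lang's theorem and Hensel's lemma. Finally, a class in the torsion group
$H^1(k,G)$ lifts to $H^1(k,G[n])$ for some $n$, and the lift is unramified at
almost all places.
\end{proof}

\section{A local vanishing statement}

The next proposition is the key point of the proof. It will be applied with $L$
the function field of $X_v$.

\begin{prop}\label{local}
Let $K=k_v$, and let $b\in H^1(K,G[n]')$ satisfy $\delta_n(g)\cup b=0$ for all
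$g\in G(K)$. Then $\delta_n(g)\cup b=0$ in $\br L$ for every field $L\supset K$
and every $g\in G(L)$.
\end{prop}

\begin{proof}
Put $m=en$. Write $e_*$ and $e^*$ for the maps induced in cohomology by
$e:G[m]\to G[n]$ and by its dual. Consider the character
$$
\phi(u)=\inv_v(e_*u\cup b)
$$
of $H^1(K,G[m])$. If $p_*i_m(u)=0$, then $i_n(e_*u)=e\,i_m(u)=0$ by Lemma
\ref{easy}~(1), so $e_*u$ lies in $\delta_n(G(K))$ and $\phi(u)=0$. As $\Q/\Z$
is divisible, it follows that $\phi=\psi\circ p_*\circ i_m$ for some character
$\psi$ of $H^1(K,A)$. By Theorem \ref{tatelocal}~(2), $\psi$ comes from an
extension of $A$ by $\Gm$. Its pullback by $p$ is an extension
$0\to\Gm\to E\to G\to0$ over $K$ whose boundary map $\partial$ satisfies
\begin{equation}\label{identity}
e_*u\cup b=\partial(i_m(u))
\end{equation}
for all $u\in H^1(K,G[m])$.

We claim that (\ref{identity}) remains true for $u\in H^1(L,G[m])$. Since
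$\Kbar^\times$ is divisible, the inclusion $G[m]\subset G(\Kbar)$ lifts to a
homomorphism of abelian groups $s:G[m]\to E(\Kbar)$. View $s$ as a $0$-cochain
with values in $\Hom(G[m],E(\Kbar))$. Then $ds\in Z^1(K,G[m]')$. Any cocycle
$z\in Z^1(L,G[m])$ is lifted to $E$ by the cochain $s\circ z$, and
$d(s\circ z)=ds\cup z$. Hence $\partial(i_m(u))=[ds]\cup u=-u\cup[ds]$. The
difference between the two sides of (\ref{identity}) is therefore $u\cup b'$,
where the class
$$
b'=e^*b+[ds]\in H^1(K,G[m]')
$$
does not depend on $L$ or $u$. The case $L=K$ and Theorem \ref{tatelocal}~(1)
give $b'=0$, which proves the claim.

Now take $u=\delta_m(g)$ in (\ref{identity}). We have $e_*u=\delta_n(g)$ and
$i_m(u)=0$, and the proposition follows.
\end{proof}

\section{Construction of locally constant Brauer classes}\label{secbr}

Let $X$ be a $k$-torsor under $G$. Fix $n\geq1$ and put $F=G[n]$. Choose
$x_0\in X(\kbar)$, so that the class $[X]\in H^1(k,G)$ is represented by the
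cocycle $\xi_\sigma=\sigma x_0-x_0$. Choose also a cochain
$\eta\in C^1(k,G(\kbar))$ with $n\eta=\xi$, and set
$$
c=d\eta\in Z^2(k,F).
$$
Given a field $L\supset k$ and a point $x\in X(L)$, pick $y\in G(\Lbar)$ with
$ny=x-x_0$. Then $n\,dy=-\xi$, so we obtain a cochain
\begin{equation}\label{ax}
a_x=\eta+dy\in C^1(L,F),\qquad da_x=c .
\end{equation}

Now let $b\in Z^1(k,F')$ and $\epsilon\in C^2(k,\kbar^\times)$ satisfy
$d\epsilon=c\cup b$. Then $a_x\cup b-\epsilon$ is a $2$-cocycle with values in
$\Lbar^\times$. Its class does not depend on $y$, because adding $t\in F$ to $y$
changes it by $d(t\cup b)$.

\begin{lem}\label{beta}
There is a class $\beta\in\br_1X$ such that for all $L\supset k$ and
$x\in X(L)$ we have
\begin{equation}\label{value}
\beta(x)=[a_x\cup b-\epsilon]\quad\text{in }\br L.
\end{equation}
For $g\in G(L)$ it satisfies
\begin{equation}\label{translate}
\beta(x+g)=\beta(x)+\delta_n(g)\cup[b].
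\end{equation}
\end{lem}

\begin{proof}
We apply the above recipe to the universal point. Let $q:\widetilde X\to X$ be a
universal pro-\'etale covering, factored through $\Xbar$. Let $\pi$ be its
Galois group, and pull back cochains along $\pi\to\Gamma_k$. Regard $q$ as a
$\pi$-invariant element of $X(\widetilde X)$. Since $\widetilde X$ is connected
and simply connected, we have $G[n](\widetilde X)=F$, and $q-x_0=n\tilde y$ for
some $\tilde y\in G(\widetilde X)$. As before, $\eta+d\tilde y$ takes values in
$F$, and $(\eta+d\tilde y)\cup b-\epsilon$ is a $2$-cocycle of $\pi$ with values
in $\kbar^\times$. Let $\beta$ be the image of its class under
$$
H^2(\pi,\kbar^\times)\to H^2(\pi,\Gm(\widetilde X))\to\br X,
$$
where the second arrow is the edge map of the Hochschild--Serre spectral
sequence.

A point $x\in X(L)$ lifts to a $\kbar$-morphism
$\tilde x:\spec\Lbar\to\widetilde X$. This morphism is equivariant for a
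homomorphism $\Gamma_L\to\pi$ compatible with the maps to $\Gamma_k$, and the
pullback of $\tilde y$ by $\tilde x$ is a possible choice of $y$ in (\ref{ax}).
So (\ref{value}) follows from the functoriality of the edge map.

To see that $\beta\in\br_1X$, let $x$ be the generic point of $\Xbar$, with
$L=\kbar(X)$. The map $\Gamma_L\to\Gamma_k$ is then trivial. Thus $b$ becomes
zero, and $\epsilon$ becomes a constant cochain with value in $\kbar^\times$,
which is a coboundary. Hence $\beta(x)=0$. As the Brauer group of a smooth
integral variety injects into that of its function field (\cite{EC}, Example
III.2.22), $\beta$ vanishes on $\Xbar$.

Finally, if $h\in G(\Lbar)$ satisfies $nh=g$, we may use $y+h$ for the point
$x+g$. Then $a_{x+g}=a_x+dh$, and $dh$ represents $\delta_n(g)$. This gives
(\ref{translate}).
\end{proof}

Call $b\in Z^1(k,F')$ a {\em Selmer cocycle} if $\delta_n(g)\cup[b]=0$ for all
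$v\in\Omega$ and all $g\in G(k_v)$.

\begin{prop}\label{selmer}
Suppose that $(P_v)$ is an adelic point of $X$ orthogonal to $\Be(X)$. If $b$ is
a Selmer cocycle and $d\epsilon=c\cup b$, then
$$
\sum_{v\in\Omega}\inv_v[a_{P_v}\cup b-\epsilon]=0 .
$$
\end{prop}

\begin{proof}
By (\ref{value}) it is enough to show that $\beta$ defines an element of
$\Be(X)$. Fix $v$. Let $L$ be the function field of $X_v$, let $x\in X(L)$ be
the generic point, and put $g=x-P_v\in G(L)$. By (\ref{translate}) and
Proposition \ref{local} we have
$$
\beta(x)=\beta(P_v)+\delta_n(g)\cup[b]=\beta(P_v)\quad\text{in }\br L.
$$
Since $\br X_v$ injects into $\br L$, the restriction of $\beta$ to $X_v$ is the
image of $\beta(P_v)\in\br k_v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We first establish a statement that holds without any assumption on $\Sha(A)$.

\begin{prop}\label{divisible}
If $X$ has an adelic point $(P_v)$ orthogonal to $\Be(X)$, then
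$[X]\in n\Sha(G)$ for every $n\geq1$.
\end{prop}

\begin{proof}
Keep the notation of Section \ref{secbr}, and write $a_v=a_{P_v}$.

We begin by dividing $[X]$ by $n$ in $H^1(k,G)$. We have $da_v=c$ for all $v$,
and an element of $Z^1(k,F')$ that is a coboundary over every $k_v$ is certainly
a Selmer cocycle. So Proposition \ref{selmer} and Theorem \ref{PT}~(1) show that
$c=df$ for some $f\in C^1(k,F)$. Starting again with $\eta-f$ in place of
$\eta$, we may assume that $\eta$ is a cocycle, i.e.\ that $c=0$. By (\ref{ax})
each $a_v$ is now a cocycle, and $i_n[a_v]$ is the restriction $[\eta]_v$ of
$[\eta]$ to $k_v$. Proposition \ref{selmer} with $\epsilon=0$ yields
\begin{equation}\label{orth}
\sum_{v\in\Omega}\inv_v([a_v]\cup[b])=0\quad\text{for every Selmer cocycle }b.
\end{equation}

Next we make $[\eta]$ locally trivial. By Lemma \ref{easy}~(2) the family
$([\eta]_v)$ belongs to $D=\bigoplus_vH^1(k_v,G)$, and the maps $i_n$ induce a
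homomorphism $\PP^1(F)\to D$ with open kernel. Let $\chi=(\chi_v)$ be any
character of $D$ that vanishes on the image of $H^1(k,F)$. Its pullback to
$\PP^1(F)$ is continuous, so Theorem \ref{PT}~(2) provides $b\in Z^1(k,F')$ with
$$
\chi_v(i_n(u))=\inv_v(u\cup[b])\quad\text{for all }v\in\Omega,\ u\in H^1(k_v,F).
$$
As $i_n\circ\delta_n=0$, this $b$ is a Selmer cocycle. Taking $u=[a_v]$ and
summing over $v$, we deduce from (\ref{orth}) that $\chi$ vanishes on
$([\eta]_v)$. Characters separate the elements of an abelian group, so
$([\eta]_v)$ is the image of some $z\in H^1(k,F)$. Thus $[\eta]-i_n(z)$ lies in
$\Sha(G)$, and $n([\eta]-i_n(z))=[\xi]=[X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the order of $\Sha(A)$. Then $N\Sha(G)$ lies in the kernel of $p_*$,
so $eN\Sha(G)=0$ by Lemma \ref{easy}~(1). Proposition \ref{divisible} with
$n=eN$ gives $[X]=0$, which means that $X(k)\neq\emptyset$.
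\end{proof}

\begin{remas}\rm\leavevmode
\begin{enumerate}
\item The last argument applies to each primary component of the torsion group
$\Sha(G)$. It is therefore enough to assume that the $\ell$-primary part of
$\Sha(A)$ is finite for the primes $\ell$ dividing the order of $[X]$.
\item As observed in \cite{HS}, the adelic point may be replaced by any point of
$\prod_vX(k_v)$ orthogonal to $\Be(X)$. Indeed, $X$ has integral points at almost
all places by Lang's theorem and Hensel's lemma, and the value of a locally
constant class does not depend on the local point chosen.
\end{enumerate}
\end{remas}

\end{document}
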